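\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Determinantal singularities via volumes and residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bath and Musta\c{t}\u{a} used arc spaces to compare the scheme $Z$ cut out by the maximal minors of a matrix $A$ of regular functions with the incidence correspondence $W$ given by $Ay=0$. They bounded each log canonical threshold in terms of the other, and proved that for square matrices, $Z$ has rational singularities exactly when $W$ has the expected codimension and rational singularities. We give short proofs of both theorems, in full generality. The first follows from the volume of an ellipsoid and Jensen's inequality, and the second from Cramer's rule and Kempf's criterion.
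\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth, irreducible complex variety $X$ of dimension $n$, and an $s\times r$ matrix $A=(a_{ij})$ of regular functions on $X$, where $s\geq r$ and some $r$-minor is not identically zero. The $r$-minors define a closed subscheme $Z_A$ of $X$. If $y_1,\ldots,y_r$ are homogeneous coordinates on $\PP^{r-1}$, then the entries
$$q_i=a_{i1}y_1+\ldots+a_{ir}y_r\qquad (1\leq i\leq s)$$
of the vector $Ay$ define a closed subscheme $W_A$ of $Y=X\times\PP^{r-1}$. The purpose of this note is to simplify the proofs of the two main theorems of Bath and Musta\c{t}\u{a} \cite{BM}, which compare the singularities of these schemes. The first one concerns log canonical thresholds.

\begin{thm}[{\cite[Theorem~1.1]{BM}}]\label{thm_lct}
For every matrix $A$ as above, we have the implications
\begin{enumerate}
\item[i)] $\lct(X,Z_A)\geq c\ \Longrightarrow\ \lct(Y,W_A)\geq\min\{rc,\,r-1+c\}$;
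\item[ii)] $\lct(Y,W_A)\geq r-1+c'\ \Longrightarrow\ \lct(X,Z_A)\geq\min\big\{c',\,\tfrac{c'-1}{r}+1\big\}$.
\end{enumerate}
\end{thm}

Taking $c=c'=1$ shows that $\lct(X,Z_A)\geq 1$ is equivalent to $\lct(Y,W_A)\geq r$, and taking $c,c'>1$ gives the same for the strict inequalities. This yields

\begin{cor}[{cf.\ \cite[Corollary~1.2]{BM}}]
The equalities $\lct(X,Z_A)=1$ and $\lct(Y,W_A)=r$ are equivalent.
\end{cor}

The second theorem deals with the case when $Z_A$ is the hypersurface defined by $\det(A)$.

\begin{thm}[{\cite[Theorem~1.3]{BM}}]\label{thm_rat}
For $s=r$, the following are equivalent:
\begin{enumerate}
\item[i)] $Z_A$ has rational singularities.
\item[ii)] $W_A$ has rational singularities and is a local complete intersection of pure codimension $r$ in $Y$.
\end{enumerate}
\end{thm}

The proofs in \cite{BM} take place in the spaces of arcs of $X$ and $Y$. They rest on the descriptions of log canonical thresholds and of rational local complete intersection singularities by contact loci \cite{Mus01,Mus02,ELM}. Following Docampo \cite{Docampo}, the arcs are stratified by the Smith normal form of the pull-back of $A$, and codimensions are estimated on each stratum. Both directions of Theorem~\ref{thm_rat} also use Theorem~\ref{thm_lct}. A second proof of ii)$\Rightarrow$i), which applies once $Z_A$ is known to be reduced, is given in \cite[Remark~3.1]{BM} by pushing forward a Koszul complex, as in Kempf's work \cite{Kempf}. For the matrices attached to connected configurations, the fact that $W_A$ has rational singularities is also proved in \cite{BDSW}, by positive characteristic methods.

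Our two proofs are independent of each other and do not use arcs. For Theorem~\ref{thm_lct}, we view the log canonical threshold as an integrability exponent. If $M$ is a complex $s\times r$ matrix of rank $r$, then the average of $|Mu|^{-2r}$ over the unit vectors $u\in\CC^r$ is $1/\det(M^*M)$. This classical formula expresses the volume of an ellipsoid in polar coordinates (see, for example, \cite{SD} for the real version). It matches the exponent $r$ on $Y$ with the exponent $1$ on $X$, and two one-line inequalities then handle all other exponents.

For Theorem~\ref{thm_rat}, we show that under either hypothesis the projection $W_A\to Z_A$ is birational and that, locally on $X$, a single differential form generates both dualizing sheaves. Each scheme then has rational singularities exactly when this form is regular on a common resolution. The projection is the \emph{determinantal contraction} of Calabi--Yau geometry, which is known to be a small, hence crepant, resolution for sufficiently general matrices (see \cite{CDLS} and \cite[Proposition~3.6]{Wang}). Here an elementary bound on multiplicities takes the place of genericity. We also use two observations from the proof in \cite{BM}: the multiplicity of $\det(A)$ is at least the corank of $A$, and the fibers of the projection are connected.

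Section~\ref{section_review} collects the standard facts that we need, none of which involves matrices. Section~\ref{section_main} contains the proofs of the two theorems.

\section{Singularities, integrals, and residues}\label{section_review}

We first state the analytic description of the log canonical threshold. It is obtained by changing variables on a log resolution; see \cite[Proposition~1.7]{DK} or \cite[Section~9.3.D]{Lazarsfeld}. By convention, the empty subscheme has threshold $\infty$.

\begin{thm}\label{thm_analytic}
Let $\Gamma$ be a proper closed subscheme of a smooth complex variety $T$, and let $c\geq 0$. We have $c<\lct(T,\Gamma)$ if and only if $\big(\sum_i|g_i|^2\big)^{-c}$ is locally integrable whenever the $g_i$ are local generators of the ideal of $\Gamma$. This condition does not depend on the choice of generators.
\end{thm}

Suppose next that $\Gamma\subseteq T$ is a reduced local complete intersection of pure codimension $k$. Its dualizing sheaf $\omega_\Gamma$ is a line bundle, which we regard as a sheaf of rational top-degree forms on $\Gamma$. If $\Gamma$ is defined by $g_1,\ldots,g_k$ and $\theta$ generates $\omega_T$, then by adjunction $\omega_\Gamma$ is generated by the \emph{residue} $\eta$, the form characterized by
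\begin{equation}\label{eq_residue}
dg_1\wedge\ldots\wedge dg_k\wedge\eta=\theta\quad\text{at the smooth points of }\Gamma.
\end{equation}
In such formulas, $\eta$ stands for any local lift to $T$.

Let $\tau\colon V\to\Gamma$ be a resolution of singularities (for reducible $\Gamma$, a disjoint union of resolutions of the components). One says that $\Gamma$ has \emph{rational singularities} if $\cO_\Gamma\to\mathbf{R}\tau_*\cO_V$ is an isomorphism. This is independent of $\tau$ and implies that $\Gamma$ is normal. We will use Kempf's criterion \cite[p.~50]{KKMS} in the following form.

\begin{thm}\label{thm_Kempf}
For $\Gamma$ and $\tau$ as above, we have $\tau_*\omega_V\subseteq\omega_\Gamma$, with equality if and only if $\Gamma$ has rational singularities. In particular, if a form $\eta$ generates $\omega_\Gamma$, then $\Gamma$ has rational singularities if and only if $\eta$ is regular on $V$.
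\end{thm}

\begin{rmk}
The criterion does not require $\Gamma$ to be normal. Indeed, by Grothendieck duality and Grauert--Riemenschneider vanishing, the duality functor $\mathbf{R}\mathcal{H}om(-,\omega_\Gamma)$ takes $\cO_\Gamma\to\mathbf{R}\tau_*\cO_V$ to a map $\tau_*\omega_V\to\omega_\Gamma$ which is the identity on rational forms. Hence one of these maps is an isomorphism exactly when the other is.
\end{rmk}

For a hypersurface $Z$ and an irreducible closed subset $S\subseteq Z$, we write $\mult_S(Z)$ for the multiplicity of $Z$ at a general point of $S$. The next bound is well known (see \cite{HW} for more general ones). We include the usual discrepancy computation.

\begin{lem}\label{lem_mult}
If a hypersurface $Z\subseteq X$ has rational singularities and $\mult_S(Z)\geq 2$, then $\mult_S(Z)<\codim_X(S)$.
\end{lem}

\begin{proof}
Put $m=\mult_S(Z)$ and $e=\codim_X(S)$. Since $Z$ is reduced, $e\geq 2$. Shrink $X$ around a general point of $S$, so that $S$ is smooth and $\omega_Z$ has a generator $\eta$. Blow up $S$ in $X$. The strict transform $Z'$ of $Z$ is a reduced hypersurface, proper and birational over $Z$, so it meets the exceptional divisor. Let $h$ be an equation of this divisor at a point of the intersection. The equation of $Z$ and a generator of $\omega_X$ acquire the factors $h^m$ and $h^{e-1}$, respectively. By (\ref{eq_residue}), $\eta$ is therefore $h^{e-1-m}$ times a local generator of $\omega_{Z'}$.

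A resolution of $Z'$ is also a resolution of $Z$. By Theorem~\ref{thm_Kempf}, $\eta$ is regular on it, and hence is a section of $\omega_{Z'}$. Thus $e-1-m\geq 0$.
\end{proof}

\section{Proofs of the two theorems}\label{section_main}

From now on we write $Z=Z_A$ and $W=W_A$. Let $\Sigma$ be the unit sphere in $\CC^r$, with its invariant probability measure $\sigma$. For a complex $s\times r$ matrix $M$ of rank $r$, put
$$\delta(M)=\det(M^*M)\qquad\text{and}\qquad I_M(t)=\int_\Sigma|Mu|^{-2t}\,d\sigma(u).$$
By the Cauchy--Binet formula, $\delta(M)$ is the sum of the squared absolute values of the $r$-minors of $M$.

\begin{lem}\label{lem_sphere}
Suppose that $|Mu|\leq 1$ for all $u\in\Sigma$. If $0\leq c\leq 1$, then
$$I_M(rc)\leq\delta(M)^{-c}\leq I_M(r-1+c).$$
If $c\geq 1$, then both inequalities are reversed.
\end{lem}

\begin{proof}
The eigenvalues $\mu_1,\ldots,\mu_r$ of $M^*M$ lie in $(0,1]$ and have product $\delta=\delta(M)$. In particular, $|Mu|^2\geq\min_j\mu_j\geq\delta$ on $\Sigma$.

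In suitable unitary coordinates, the ellipsoid $\{y\in\CC^r: |My|\leq 1\}$ is given by $\sum_j\mu_j|y_j|^2\leq 1$, so its volume is $\delta^{-1}$ times that of the unit ball. Its radius in the direction $u\in\Sigma$ is $|Mu|^{-1}$, so in polar coordinates the same ratio of volumes is $I_M(r)$. Hence $I_M(r)=\delta^{-1}$.

For $0\leq c\leq 1$, Jensen's inequality and the bound $|Mu|^2\geq\delta$ give, respectively,
$$I_M(rc)\leq I_M(r)^c=\delta^{-c}\qquad\text{and}\qquad I_M(r-1+c)\geq\delta^{1-c}I_M(r)=\delta^{-c}.$$
For $c\geq 1$, the function $v\mapsto v^c$ is convex and $1-c\leq 0$, so both estimates go the other way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_lct}]
Let $K$ range over the compact subsets of coordinate charts of $X$. For $t\geq 0$, Theorem~\ref{thm_analytic} gives
\begin{align*}
t<\lct(X,Z)&\iff\int_{K\smallsetminus Z}\delta\big(A(x)\big)^{-t}\,dx<\infty\quad\text{for all }K,\\
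t<\lct(Y,W)&\iff\int_{K\smallsetminus Z}I_{A(x)}(t)\,dx<\infty\quad\text{for all }K.
\end{align*}
Indeed, $Z$ has measure zero and $\sigma$ induces the Fubini--Study measure on $\PP^{r-1}$, so by Tonelli's theorem the second integral is that of $\big(|A(x)y|/|y|\big)^{-2t}$ over the compact set $K\times\PP^{r-1}$.

Multiplying $A$ by a nonzero constant does not affect convergence. For each $K$, we may thus assume that Lemma~\ref{lem_sphere} applies to $A(x)$ for all $x\in K\smallsetminus Z$. Integrating its inequalities, we obtain for every $t\geq 0$
\begin{align*}
t<\lct(X,Z)&\ \Longrightarrow\ \min\{rt,\,r-1+t\}<\lct(Y,W),\\
\max\{rt,\,r-1+t\}<\lct(Y,W)&\ \Longrightarrow\ t<\lct(X,Z).
\end{align*}
We may assume $c,c'>0$, the other cases being trivial. Letting $t$ increase to $c$ in the first implication proves i). If $0\leq t<\min\big\{c',\tfrac{c'-1}{r}+1\big\}$, then $rt$ and $r-1+t$ are both less than $r-1+c'$, so the second implication proves ii).
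\end{proof}

We turn to square matrices, and put $f=\det(A)$. Cramer's rule
\begin{equation}\label{eq_Cramer}
f\cdot y=\adj(A)\cdot Ay
\end{equation}
shows that $f$ lies in the ideal of $W$. The projection thus induces a proper surjective morphism $p\colon W\to Z$, whose fiber over $x$ is the projective space of lines in $\ker A(x)$. Let $Z^\circ\subseteq Z$ be the open subscheme where $A$ has rank $r-1$, and let $W^\circ=p^{-1}(Z^\circ)$. Since $W$ is locally defined by $r$ equations in $Y$, all its irreducible components have dimension at least $n-1$.

\begin{lem}\label{lem_crepant}
With this notation, the following hold:
\begin{enumerate}
\item[i)] The morphism $W^\circ\to Z^\circ$ is an isomorphism of schemes.
\item[ii)] If $W^\circ$ is reduced and dense in $W$, then $W$ is a local complete intersection of pure codimension $r$, and it has rational singularities if and only if $Z$ does.
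\end{enumerate}
\end{lem}

\begin{proof}
Let $b$ be the upper left $(r-1)$-minor of $A$ (so $b=1$ if $r=1$). After permuting rows and columns, it suffices to prove i) over the open set $U\subseteq X$ where $b\neq 0$. Over $U$, the scheme $W$ lies in the chart $y_r=1$, and the last row of (\ref{eq_Cramer}) reads
\begin{equation}\label{eq_last_row}
f=b_1q_1+\ldots+b_{r-1}q_{r-1}+bq_r,\qquad\text{with }b_i\in\cO_X(X).
\end{equation}
Hence $W$ is defined there by $q_1,\ldots,q_{r-1},f$. Passing from $y_1,\ldots,y_{r-1}$ to $q_1,\ldots,q_{r-1}$ is an affine change of coordinates on the fibers of $U\times\mathbf{A}^{r-1}$, with determinant $b$. This proves i).

Under the hypothesis of ii), it follows from i) that $W$ has pure dimension $n-1$, so it is a local complete intersection. Since $p$ is surjective, $Z^\circ$ is dense in $Z$. Both $W$ and $Z$ are Cohen--Macaulay and generically reduced, hence reduced, and $p$ is birational.

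The remaining assertion is local on $X$, so we may choose a generator $\theta$ of $\omega_X$. Let $\eta$ be the generator of $\omega_Z$ given by $df\wedge\eta=\theta$. We claim that $p^*\eta$ generates $\omega_W$. By symmetry, it is enough to consider the chart $y_r=1$, and to show that $p^*\eta$ is the residue of $dy_1\wedge\ldots\wedge dy_{r-1}\wedge\theta$ with respect to $q_1,\ldots,q_r$. By density, we may check this at the smooth points $(x,[y])$ of $W^\circ$. At such a point $\ker A(x)$ is spanned by $y$, so the first $r-1$ columns of $A(x)$ are independent. After permuting the rows, which changes both residues by the same sign, we have $b(x)\neq 0$. Differentiating (\ref{eq_last_row}) at our point, where all $q_i$ vanish, we get
\begin{align*}
b\,dq_1\wedge\ldots\wedge dq_r\wedge p^*\eta
&=dq_1\wedge\ldots\wedge dq_{r-1}\wedge df\wedge p^*\eta\\
&=dq_1\wedge\ldots\wedge dq_{r-1}\wedge\theta\\
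&=b\,dy_1\wedge\ldots\wedge dy_{r-1}\wedge\theta.
\end{align*}
Cancelling $b$ proves the claim.

A resolution $V\to W$ is also a resolution of $Z$. By Theorem~\ref{thm_Kempf}, each of $W$ and $Z$ has rational singularities if and only if $\eta$ is regular on $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_rat}]
Under either hypothesis, $W^\circ\simeq Z^\circ$ is reduced. By Lemma~\ref{lem_crepant}, we only have to show that either hypothesis makes $W^\circ$ dense in $W$.

Assume i). Let $W'$ be an irreducible component of $W$, let $S=p(W')$, and let $k=\dim\ker A(x)$ for general $x\in S$. We have $n-1\leq\dim(W')\leq\dim(S)+k-1$. On the other hand, after constant column operations, $k$ columns of $A$ vanish at $x$, so $f$ vanishes there to order at least $k$. Therefore
$$\codim_X(S)\leq k\leq\mult_S(Z).$$
Lemma~\ref{lem_mult} forces $k=1$, which means that $W'$ meets $W^\circ$. Thus $W^\circ$ is dense.

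Assume ii). Since $W$ has pure dimension $n-1$ and the fibers of $p$ over $Z\smallsetminus Z^\circ$ have positive dimension, we have $\dim(Z\smallsetminus Z^\circ)\leq n-2$. Hence $Z^\circ$ is dense in $Z$, and by properness the closure $\overline{W^\circ}$ meets every fiber of $p$. This closure is a union of irreducible components of the normal scheme $W$, so it is both open and closed. As the fibers of $p$ are connected, $\overline{W^\circ}=W$.
\end{proof}

\end{document}
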